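\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\PIexp}{PIexp}

\begin{document}

\title[The order of growth of $H$-codimensions]{The Amitsur--Bahturin conjecture and the order of growth of $H$-codimensions of Lie algebras}
\author{Claude}
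\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $H$ be an arbitrary Hopf algebra over a field of characteristic~$0$ and let $L$ be an arbitrary finite dimensional non-nilpotent $H$-module Lie algebra. We show that the codimensions of polynomial $H$-identities of $L$ lie between two positive multiples of $n^t d^n$, where $d$ and $2t$ are integers. This proves the Amitsur--Bahturin conjecture for Lie algebras. The existence of $t$ is new even for ordinary polynomial identities. The same estimate follows for gradings and actions of arbitrary groups and for actions of arbitrary Lie algebras by derivations. We also prove it for all finite dimensional non-nilpotent associative $H$-module algebras.
\end{abstract}

\maketitle

\section{Introduction}

Amitsur conjectured that the codimensions of a PI-algebra have an integer exponential rate of growth. This is a theorem of A.~Giambruno and M.\,V.~Zaicev for associative algebras (see~\cite{GZbook}) and a theorem of Zaicev~\cite{Zaicev} for finite dimensional Lie algebras.

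A.\,S.~Gordienko~\cite[Theorem~9]{Gor} extended Zaicev's theorem to Lie algebras $L$ with an action of a Hopf algebra $H$. He obtained bounds
\begin{equation}\label{EqOld}
C_1 n^{r_1} d^n \leqslant c_n^H(L) \leqslant C_2 n^{r_2} d^n,\qquad d\in\mathbb N,
\end{equation}
for \emph{$H$-nice} algebras. Unless $L$ is semisimple, this hypothesis requires invariant radicals, invariant Levi and Wedderburn--Mal'cev decompositions, and a complete reducibility condition. Later the bounds were established for actions of semisimple Lie algebras by derivations~\cite{GorKoch} and for algebras whose solvable radical is nilpotent and $H$-invariant~\cite{GorFormula}. The exponent was also found for algebras that are simple with respect to a Taft algebra action~\cite{GorTaft}. The statement for all Hopf actions is recorded in~\cite{GorTaft} as a conjecture of Yu.\,A.~Bahturin. G.~Janssens~\cite{Janssens} showed that it is false for bialgebras. The associative form of the conjecture is known when the Jacobson radical is invariant~\cite{GorRad} and for certain iterated Ore extensions of semisimple Hopf algebras~\cite{GorOre}. The latter paper also reduces it to $H$-simple algebras.

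A second question, which goes back to A.~Regev, is whether one can take $r_1=r_2\in\frac12\mathbb Z$ in~\eqref{EqOld}. For ordinary identities of associative algebras the answer is positive~\cite{BerReg, GZmono}; see~\cite{AJK} for an interpretation of this number and~\cite{Shp} for gradings by finite groups. For finite dimensional Lie algebras the question is stated in~\cite{Janssens} as open even when the action is trivial.

We answer both questions with no restriction on $H$ or on its action. The results are stated in Subsections~\ref{SubMain} and~\ref{SubOther}. Formulas for the two growth parameters are given in Subsection~\ref{SubFormula} and evaluated for $H$-simple Lie algebras in Section~\ref{SecExamples}.

\subsection{Polynomial $H$-identities and their codimensions}

Throughout, $F$ is a field of characteristic $0$ and $H$ is a Hopf algebra over $F$, with comultiplication $h\mapsto h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$ and antipode $S$. The antipode need not be bijective. An algebra is an \emph{$H$-module algebra} if it is a left $H$-module and $h(ab)=(h_{(1)}a)(h_{(2)}b)$. It is \emph{$H$-simple} if its multiplication is nonzero and it has no nonzero proper $H$-invariant ideals. For a subspace $P$ of an $H$-module put
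$$P_H:=\{a \mid Ha\subseteq P\}.$$
This is the largest $H$-submodule in $P$. If $P$ is an ideal of an $H$-module algebra, so is $P_H$.

Let $L$ be an $H$-module Lie algebra. Denote by $U_n\subseteq \Hom_F(L^{\otimes n},L)$ the span of the maps
$$(x_1,\dots,x_n)\mapsto [h_1x_{\sigma(1)},\dots,h_nx_{\sigma(n)}],\qquad h_i\in H,\ \sigma\in S_n,$$
where long commutators are left-normed. This is the space of multilinear Lie $H$-polynomials modulo the $H$-identities of $L$ \cite[Subsection~1.3]{Gor}, and $c_n^H(L):=\dim U_n$ is the $n$th \emph{$H$-codimension}. The family $(U_n)$ is closed under substitution of one map into another and under the action of $H$ on the values. For an associative $H$-module algebra $R$ one defines $c_n^H(R)$ in the same way, using products instead of commutators. The case $H=F$ gives the ordinary codimensions $c_n$.

The letters $C$ and $c$ denote positive constants that are independent of $n$ and may change from line to line. We write $\alpha\asymp\beta$ if $c\beta\leqslant\alpha\leqslant C\beta$.

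\subsection{The Amitsur--Bahturin conjecture}\label{SubMain}

\begin{conjecture}[see \cite{GorOre, GorTaft}]
For every finite dimensional Lie or associative $H$-module algebra, the limit $\PIexp^H:=\lim_{n\to\infty}\sqrt[n]{c_n^H}$ exists and is an integer.
\end{conjecture}

Our main result is the following.

\begin{theorem}\label{ThLie}
Let $H$ be any Hopf algebra over a field of characteristic $0$ and let $L$ be a finite dimensional non-nilpotent $H$-module Lie algebra. Then there are $d\in\mathbb N$, $t\in\frac12\mathbb Z$ and $C_1,C_2>0$ such that
$$C_1n^td^n\leqslant c_n^H(L)\leqslant C_2n^td^n\quad\text{for all } n\in\mathbb N.$$
\end{theorem}

The method also applies to associative algebras.

\begin{theorem}\label{ThAss}
Let $H$ be any Hopf algebra over a field of characteristic $0$ and let $R$ be a finite dimensional non-nilpotent associative $H$-module algebra, not necessarily unital. Then $c_n^H(R)\asymp n^td^n$ for some $d\in\mathbb N$ and $t\in\frac12\mathbb Z$.
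\end{theorem}

The codimensions of a nilpotent algebra are eventually zero, so we get:

\begin{corollary}
The above conjecture is true.
\end{corollary}

\begin{remark}
We do not prove that $c_n^H(L)/(n^td^n)$ converges. This stronger assertion is part of the conjecture made in~\cite{Janssens}.
\end{remark}

\subsection{Gradings, group actions and derivations}\label{SubOther}

The graded codimensions $c_n^{\mathrm{gr}}(L)$ and the $G$-codimensions $c_n^G(L)$ are defined in \cite[Subsections~1.1 and~1.2]{Gor}. If a Lie algebra $\mathfrak d$ acts on $L$ by derivations, the differential codimensions are $c_n^{U(\mathfrak d)}(L)$.

\begin{theorem}\label{ThOther}
Let $L$ be a finite dimensional non-nilpotent Lie algebra over a field of characteristic $0$. Each of the following sequences is $\asymp n^td^n$ for its own $d\in\mathbb N$ and $t\in\frac12\mathbb Z$:
\begin{enumerate}
\item $c_n^{\mathrm{gr}}(L)$, for a grading by any group;
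\item $c_n^G(L)$, for an action of any group $G$ by automorphisms and anti-automorphisms;
\item $c_n^{U(\mathfrak d)}(L)$, for an action of any Lie algebra $\mathfrak d$ by derivations.
\end{enumerate}
In the last case $d$ equals the ordinary PI-exponent of $L$.
\end{theorem}

The final assertion was known for finite dimensional semisimple $\mathfrak d$~\cite{GorFormula}. Its associative counterpart is due to C.~Rizzo~\cite{Rizzo}.

\subsection{Formulas for $d$ and $t$}\label{SubFormula}

The spaces of multilinear maps that define the codimensions commute with extension of scalars. We therefore assume from now on that $F$ is algebraically closed.

Most of the argument uses only the following data: a finite dimensional $H$-module $V$, a finite dimensional associative algebra $A$ with $1$, and a linear map $\rho\colon V\to A$ such that $1$ and $\rho(V)$ generate $A$. In Theorem~\ref{ThLie} we take $V=L$ and $\rho=\ad$, and $A\subseteq\End_F(L)$ is generated by $1$ and $\ad L$. In Theorem~\ref{ThAss} we take the inclusion of $V=R$ in $A=R\oplus F1$.

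For $n\geqslant0$ and $u_0,\dots,u_n\in A$, let $W_n[u_0,\dots,u_n]\subseteq\Hom_F(V^{\otimes n},A)$ be the span of the maps
\begin{equation}\label{EqWord}
u_0\,\rho(h_1x_{\sigma(1)})\,u_1\cdots u_{n-1}\,\rho(h_nx_{\sigma(n)})\,u_n,\qquad h_i\in H,\ \sigma\in S_n.
\end{equation}
It is an $S_n$-module under permutation of the variables. We call the $u_j$ \emph{constants} and put $W_n:=W_n[1,\dots,1]$. In the associative case $c_n^H(R)=\dim W_n$. In the Lie case the Jacobi identity shows that $U_{n+1}$ is spanned by the maps $w(x_1,\dots,x_n)(hx_{n+1})$ with $w\in W_n$ and $h\in H$. Hence
\begin{equation}\label{EqLieW}
\dim W_n\leqslant c_{n+1}^H(L)\leqslant(\dim L)^2\dim W_n.
\end{equation}

Fix an ordinary Wedderburn--Mal'cev decomposition $A=A_1\oplus\dots\oplus A_q\oplus J$, where the $A_i$ are matrix algebras and $J$ is the radical, $J^p=0$. Let $e_i$ be the unit of $A_i$. Let $\varphi_i\colon A\to\End_F(M_i)$ be the corresponding irreducible representation, and put $\rho_i:=\varphi_i\rho$. In the Lie case the $M_i$ are the composition factors of the adjoint module, with the $H$-action ignored.

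For $\Sigma\subseteq\{1,\dots,q\}$ put
$$W_n(\Sigma):=\sum_{\{i_0,\dots,i_n\}=\Sigma}W_n[e_{i_0},\dots,e_{i_n}],$$
where the indices may repeat. Call $\Sigma$ \emph{admissible} if $W_n(\Sigma)\ne0$ for some $n\geqslant 0$. This means that $e_{i_0}\rho(V)e_{i_1}\cdots\rho(V)e_{i_n}\neq0$ for some sequence whose set of terms is $\Sigma$, so admissibility does not depend on $H$. We attach three integers to an admissible set.

\begin{enumerate}
\item $d(\Sigma):=\dim V_\Sigma$, where $V_\Sigma:=V/\bigl(\bigcap_{i\in\Sigma}\ker\rho_i\bigr)_H$.
\item Let $T_n(\Sigma)$ be the span of those multilinear forms in $x_1,\dots,x_n\in V_\Sigma$ that are products of traces
\begin{equation}\label{EqTrace}
\tr\bigl(\rho_i(h_1x_{j_1})\cdots\rho_i(h_lx_{j_l})\bigr),\qquad i\in\Sigma,\ l\geqslant 1,
\end{equation}
and let $T_0(\Sigma):=F$. Let $G_\Sigma\subseteq\GL(V_\Sigma)$ be the algebraic group of all operators fixing each of these forms. Put $g(\Sigma):=\dim G_\Sigma$.
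\item $s(\Sigma)$ is the largest value of $\sum_{i>d(\Sigma)}\lambda_i$ over all $n$ and all $\lambda\vdash n$ such that the irreducible $S_n$-module $M(\lambda)$ occurs in $W_n(\Sigma)$. Lemma~\ref{LemSpan} shows that $s(\Sigma)<p$.
\end{enumerate}

We prove Theorems~\ref{ThLie} and~\ref{ThAss} with
\begin{equation}\label{EqFormula}
d=\max_\Sigma d(\Sigma),\qquad t=\max_{\Sigma\colon d(\Sigma)=d}\Bigl(s(\Sigma)-\frac{g(\Sigma)}2\Bigr),
\end{equation}
where $\Sigma$ runs over the admissible sets. In particular,
$$\PIexp^H(L)=\max_\Sigma\ \dim L\Big/\Bigl(\bigcap_{i\in\Sigma}\Ann_L M_i\Bigr)_H.$$
The first formula in~\eqref{EqFormula} is modelled on those of \cite{GZbook, Zaicev, Gor}. The second is analogous to the associative formula of~\cite{AJK}.

\subsection{$S_n$-cocharacters and $\GL_k$-modules}\label{SubSW}

Let $Y$ be a vector space and let $W\subseteq\Hom_F(V^{\otimes n},Y)$ be an $S_n$-submodule. Denote by $W^{(k)}$ the span of the polynomial maps $V^k\to Y$,
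$$(x_1,\dots,x_k)\mapsto w(x_{j_1},\dots,x_{j_n}),\qquad w\in W,\ 1\leqslant j_l\leqslant k.$$
The group $\GL_k$ acts on it by linear substitutions of the variables, and $W^{(k)}\cong(F^k)^{\otimes n}\otimes_{FS_n}W$. By Schur--Weyl duality, $M(\lambda)$ can occur in $W$ only if $\lambda$ has at most $\dim V$ rows. If $\lambda$ has at most $k$ rows, its multiplicity in $W$ equals that of the irreducible $\GL_k$-module $E(\lambda)$ in $W^{(k)}$. This is the dimension of the space of highest weight vectors of weight $\lambda$.

\medskip

Section~\ref{SecModules} recalls Skryabin's freeness theorem. In Section~\ref{SecTraces} we find the growth of $T_n(\Sigma)$, assuming that a power of the determinant on $V_\Sigma$ is a polynomial in the traces. In Section~\ref{SecAdjoint} we deduce this assumption for Lie algebras from the freeness theorem. This step replaces all the invariant decompositions required in~\cite{Gor}. Sections~\ref{SecUpper} and~\ref{SecLower} compare the codimensions with $n^{s(\Sigma)}\dim T_n(\Sigma)$ from above and from below, which proves Theorem~\ref{ThLie}. Theorems~\ref{ThAss} and~\ref{ThOther} are proved in Section~\ref{SecAppl}.

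\section{Some properties of equivariant modules}\label{SecModules}

In this section $A$ is a finite dimensional associative $H$-module algebra with $1$, and all modules are finite dimensional. A right $A$-module $M$ is \emph{equivariant} if it is also a left $H$-module and $h(ma)=(h_{(1)}m)(h_{(2)}a)$. For a left $A$-module the condition is $h(am)=(h_{(1)}a)(h_{(2)}m)$, and it implies
\begin{equation}\label{EqMove}
(ha)m=h_{(1)}\bigl(a\,(Sh_{(2)})m\bigr).
\end{equation}

The results of this section and the method of proof are due to S.~Skryabin~\cite{Skr}; see also~\cite{SkrVO}. We include the short proofs to make clear that nothing is assumed about $H$.

\begin{lemma}\label{LemFree}
Let $M\neq0$ be an equivariant right $A$-module. Let $X$ be an irreducible right $A$-module for which $\dim\Hom_A(M,X)/\dim X$ is largest, and let $P:=\Ann X$. If $P_H=0$, then $M^{\oplus r}$ is free for some $r\geqslant1$.
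\end{lemma}

\begin{proof}
Replacing $M$ by $M^{\oplus\dim X}$, we may assume that the largest ratio is an integer $n$. The largest semisimple quotient of $M$ is then a quotient of $A^{\oplus n}$, so $M$ has $n$ generators $m_1,\dots,m_n$. By counting dimensions, their images form a basis of $M/MP$ over $A/P$.

Choose linear maps $u_{ji}\colon H\to A$ with $hm_i=\sum_jm_ju_{ji}(h)$. Then
\begin{equation}\label{EqConv}
h\sum_im_ia_i=\sum_jm_j\sum_iu_{ji}(h_{(1)})(h_{(2)}a_i).
\end{equation}
Put $w_{il}(h):=h_{(1)}u_{il}(Sh_{(2)})$. Let $\bar u$ and $\bar w$ be the images of the matrices $(u_{ji})$ and $(w_{il})$ in the convolution algebra $\Hom_F(H,M_n(A/P))$. Applying~\eqref{EqConv} to
$$\varepsilon(h)m_l=h_{(1)}\sum_im_iu_{il}(Sh_{(2)})$$
gives $\bar u*\bar w=1$. Now $H$ is the union of its finite dimensional subcoalgebras, and the convolution algebra on each of them is finite dimensional. Hence $\bar w*\bar u=1$ as well.

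Suppose $\sum_im_ia_i=0$, and let $\bar a$ be the column of maps $h\mapsto ha_i+P$. By~\eqref{EqConv}, $\bar u*\bar a=0$. Thus $\bar a=0$, that is, $a_i\in P_H=0$.
\end{proof}

\begin{lemma}\label{LemSimple}
If $P$ is a maximal ideal of $A$, then $A/P_H$ is $H$-simple. If $P_1,\dots,P_r$ are maximal ideals, then $A/\bigcap_j(P_j)_H$ is a direct sum of $H$-invariant ideals that are $H$-simple algebras.
\end{lemma}

\begin{proof}
We may assume $P_H=0$. Since $P$ is prime, the product of two nonzero $H$-invariant ideals is again a nonzero $H$-invariant ideal. Let $I$ be a minimal nonzero $H$-invariant ideal. Then $I=II'\subseteq I'$ for every nonzero $H$-invariant ideal $I'$. In particular $I^2=I$.

Choose $X$ as in Lemma~\ref{LemFree} for $M=I$. It is a quotient of $I=I^2$, so $XI\neq0$. Hence $(\Ann X)_H$ does not contain $I$, and must be zero. Thus $I^{\oplus r}$ is a nonzero free right module for some $r$, and $I^2=I$ forces $AI=A$. So $I=A$.

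The second assertion follows from the Chinese remainder theorem, because distinct maximal $H$-invariant ideals are comaximal.
\end{proof}

\begin{lemma}\label{LemSocle}
Let $A$ be $H$-simple.
\begin{enumerate}
\item An equivariant right module of dimension $\dim A$ is isomorphic to $A$ as an $A$-module. In particular, $A^*\cong A$ as right $A$-modules.
\item If $M$ is an equivariant left module and $X$ is an irreducible left $A$-module, then
$$\dim\Hom_A(X,M)=\dim\Hom_A(M,X)=\frac{\dim X\,\dim M}{\dim A}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{LemFree} applies to every nonzero equivariant right module. Together with the Krull--Schmidt theorem, it gives the first statement in~(1).

If $M$ is an equivariant left module, define $(\xi a)(m):=\xi(am)$ and $(h\xi)(m):=\xi((Sh)m)$ for $\xi\in M^*$. By~\eqref{EqMove},
$$\bigl((h_{(1)}\xi)(h_{(2)}a)\bigr)(m)=\xi\bigl((Sh_{(1)})h_{(2)}(a\,(Sh_{(3)})m)\bigr)=\bigl(h(\xi a)\bigr)(m).$$
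So $M^*$ is an equivariant right module. For $M=A$ we get $A^*\cong A$ as right modules, and by duality also as left modules.

For any $M\ne 0$ we have $(M^*)^{\oplus r}\cong A^{\oplus r'}$ with $r'/r=\dim M/\dim A$. Hence $M^{\oplus r}\cong(A^*)^{\oplus r'}\cong A^{\oplus r'}$. It remains to use $\Hom_A(X,A^*)\cong X^*$ and $\Hom_A(A,X)\cong X$.
\end{proof}

\section{Trace forms and alternating polynomials}\label{SecTraces}

We return to the data $(V,A,\rho)$. In this section $\Sigma$ is an admissible set with $d(\Sigma)>0$. We abbreviate $d(\Sigma)$, $g(\Sigma)$ and $T_n(\Sigma)$ to $d$, $g$ and $T_n$. The space $T^{(k)}:=\bigoplus_nT_n^{(k)}$ is the algebra of polynomial functions on $V_\Sigma^k$ generated by the traces~\eqref{EqTrace}.

We use the following result of Razmyslov and Procesi \cite{Procesi, Razmyslov}, a consequence of the Cayley--Hamilton and Nagata--Higman theorems. There is a number $N$ such that each of the matrix algebras $A_i$ satisfies a multilinear identity
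\begin{equation}\label{EqRP}
y_1\cdots y_N=\sum\alpha\,\tr(w_1)\cdots\tr(w_l)\,w_0,\qquad\alpha\in F,
\end{equation}
where the $w_j$ are words in $y_1,\dots,y_N$ and every $w_0$ has length less than $N$. Thus every word is a combination of words of length less than $N$ with products of traces as coefficients. Multiplying~\eqref{EqRP} by one more variable and taking the trace, we also see that the traces~\eqref{EqTrace} with $l\leqslant N$ generate $T^{(k)}$. In particular, $T^{(k)}$ is finitely generated.

The next lemma is Razmyslov's device of absorbing traces into an alternating polynomial~\cite{Razmyslov}. What matters here is that the number of constants does not depend on the number of traces.

\begin{lemma}\label{LemAbsorb}
Fix $i\in\Sigma$. Let $\tau\in T^{(k)}$ be a possibly empty product of traces~\eqref{EqTrace} with this $i$, of total degree $n$. There is a polynomial map $u\colon V^k\to e_iAe_i$ with $\varphi_i\circ u=\tau\cdot\id_{M_i}$ that is a linear combination of expressions
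$$u_0\,\rho(h_1x_{j_1})\,u_1\cdots\rho(h_nx_{j_n})\,u_n$$
in which $u_n\in Ae_i$ and at most $2\dim A_i+1$ of the constants differ from $1$.
\end{lemma}

\begin{proof}
Let $r:=\dim M_i$ and let $\bar z_1,\dots,\bar z_{r^2}$ be the matrix units of $A_i$. For suitable matrix units $y_j\in A_i$, the Capelli polynomial
$$\sum_{\sigma\in S_{r^2}}(\sign\sigma)\,y_0z_{\sigma(1)}y_1\cdots z_{\sigma(r^2)}y_{r^2}$$
takes any prescribed matrix unit as its value at $z=\bar z$. Adding $r$ such expressions, we get an alternating multilinear map $\varkappa\colon A^{r^2}\to e_iAe_i$ with $\varkappa(\bar z)=e_i$.

For $w\in A$ and an alternating multilinear map $\varkappa'$, the map
$$(\partial_w\varkappa')(z):=\sum_j\varkappa'(z_1,\dots,wz_j,\dots,z_{r^2})$$
is again alternating. Left multiplication by $\varphi_i(w)$ on the $r^2$-dimensional space $\End_F(M_i)$ has trace $r\tr\varphi_i(w)$. Therefore
$$\varphi_i\bigl((\partial_{w_1}\cdots\partial_{w_l}\varkappa)(\bar z)\bigr)=r^l\tr\varphi_i(w_1)\cdots\tr\varphi_i(w_l)\cdot\id_{M_i}.$$
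Take for $w_1,\dots,w_l$ the words in the $\rho(hx_j)$ whose traces make up $\tau$, and put $u:=r^{-l}(\partial_{w_1}\cdots\partial_{w_l}\varkappa)(\bar z)$. In each term the only constants come from the $y_j$ and the $\bar z_j$.
\end{proof}

\begin{lemma}\label{LemTrdeg}
The transcendence degree of $T^{(d)}$ is $\delta:=d^2-g$.
\end{lemma}

\begin{proof}
The bases of $V_\Sigma$ form a dense open subset of $V_\Sigma^d$, which maps dominantly to the affine variety with coordinate ring $T^{(d)}$. A multilinear form is determined by its values on a basis. Hence two bases have the same image exactly when the operator taking one to the other lies in $G_\Sigma$. So all nonempty fibers have dimension~$g$.
\end{proof}

Fix a basis of $V_\Sigma$, so that $\det$ becomes a polynomial function on $V_\Sigma^d$. We call $\Sigma$ \emph{balanced} if $T^{(d)}$ contains a positive power of $\det$. We call a partition $\nu\vdash n$ \emph{wide} if $\nu_{d+1}=0$ and $\nu_d\geqslant n/(2d)$. Let $m_\nu$ be the multiplicity of $M(\nu)$ in $T_n$.

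\begin{lemma}\label{LemGrowth}
Suppose that $\Sigma$ is balanced. Then:
\begin{enumerate}
\item $\dim T_n\leqslant Cn^{-g/2}d^n$ for all $n\geqslant1$;
\item the sum of $m_\nu\dim M(\nu)$ over the $\nu\vdash n$ that are not wide is at most $C\exp(-cn)d^n$;
\item there is $\ell\in\mathbb N$ such that, for all large $n$ divisible by $\ell$, the sum of $m_\nu\dim M(\nu)$ over the wide $\nu\vdash n$ is at least $cn^{-g/2}d^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only partitions with at most $d$ rows occur in $T_n$. For such $\nu\vdash n$ put $j(\nu):=n-d\nu_d$, so that $\nu$ is wide if and only if $j(\nu)\leqslant n/2$. Put also $l_i:=\nu_i+d-i$. The dimension formulas of Frobenius and Weyl give
$$\dim M(\nu)=w(\nu)\dim E(\nu),\qquad w(\nu):=n!\prod_{i=1}^d\frac{(d-i)!}{l_i!},$$
where $E(\nu)$ is the irreducible $\GL_d$-module. We claim that
\begin{equation}\label{EqWeight}
\begin{aligned}
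w(\nu)&\leqslant Cn^{-(d^2-1)/2}d^n\exp\bigl(-c\,j(\nu)^2/n\bigr),\\
w(\nu)&\geqslant cn^{-(d^2-1)/2}d^n\quad\text{if } j(\nu)\leqslant\sqrt n.
\end{aligned}
\end{equation}
Let $n':=\sum l_i=n+\binom d2$, $p_i:=l_i/n'$ and $\eta:=\sum p_i\ln(dp_i)$. Then $w(\nu)\asymp n^{-\binom d2}\binom{n'}{l_1,\dots,l_d}$. By Pinsker's inequality and $\ln y\leqslant y-1$,
$$\tfrac12\max_i(p_i-1/d)^2\leqslant\eta\leqslant d\sum_i(p_i-1/d)^2.$$
Moreover,
$$\frac{j(\nu)}{dn'}\leqslant\max_i|p_i-1/d|\leqslant\frac{j(\nu)+d}{n'}.$$
If all $p_i\geqslant1/(2d)$, Stirling's formula shows that the multinomial coefficient is $\asymp n^{-(d-1)/2}d^n\exp(-n'\eta)$. Otherwise $\eta\geqslant1/(8d^2)$, and the multinomial coefficient is at most
$$d^{n'}\exp(-n'\eta)\leqslant Cn^{-(d-1)/2}d^n\exp(-n'\eta/2).$$
This proves~\eqref{EqWeight}.

For real $r\geqslant0$ put
$$K_n(r):=\sum_{\nu\vdash n,\ j(\nu)\leqslant r}m_\nu\dim E(\nu).$$
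By the Cauchy formula, multiplication by $\det^a$ maps the $\nu$-isotypic component of $F[V_\Sigma^d]$ onto the component of $(\nu_1+a,\dots,\nu_d+a)$. So $K_n(r)$ is the dimension of the space of those elements of $T_n^{(d)}$ that are divisible in $F[V_\Sigma^d]$ by $\det^a$, where $a:=\max(0,\lceil(n-r)/d\rceil)$.

Fix a monomial order, and let $\Lambda\subseteq\mathbb Q^{d^2}$ be the span of the leading exponents of the nonzero elements of $T^{(d)}$. Polynomials with linearly independent leading exponents are algebraically independent, so $\dim\Lambda\leqslant\delta$. Since $\Sigma$ is balanced, $\Lambda$ contains the leading exponent of $\det$. After division by $\det^a$, the above space therefore has $K_n(r)$ distinct leading exponents, all lying in $\Lambda$ and all having coordinate sum $n-da\leqslant r$. These are integer points of $[0,r]^{d^2}$ in an affine subspace of dimension at most $\delta-1$. Hence
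\begin{equation}\label{EqKupper}
K_n(r)\leqslant(r+1)^{\delta-1}.
\end{equation}
From~\eqref{EqWeight} and~\eqref{EqKupper} we obtain
\begin{align*}
\dim T_n&\leqslant Cn^{-(d^2-1)/2}d^n\sum_{i\geqslant1}\exp\bigl(-c(i-1)^2\bigr)K_n(i\sqrt n)\\
&\leqslant Cn^{(\delta-d^2)/2}d^n,
\end{align*}
which is~(1). The sum in~(2) is at most $Cd^n\exp(-cn/4)K_n(n)$, which gives~(2).

Let $\det^{a_0}\in T^{(d)}$ with $a_0>0$. Choose algebraically independent homogeneous $\tau_1,\dots,\tau_\delta\in T^{(d)}$. After raising them to powers, we may assume that they have a common degree $\ell$ divisible by $a_0d$. Let $\ell\mid n$ and $i:=\lfloor\sqrt n/\ell\rfloor$. The products of $\det^{(n-i\ell)/d}$ with the monomials of degree $i$ in $\tau_1,\dots,\tau_\delta$ are linearly independent elements of $T_n^{(d)}$. Thus
$$K_n(\sqrt n)\geqslant\binom{i+\delta-1}{\delta-1}\geqslant cn^{(\delta-1)/2}.$$
Now~(3) follows from the second line of~\eqref{EqWeight}.
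\end{proof}

\begin{lemma}\label{LemTail}
Fix $b\in\mathbb Z_+$. If $n\geqslant 1$, $\nu\vdash n$ is wide, and $\lambda$ is obtained from $\nu$ by adding at most $b$ boxes, then
$$\dim M(\lambda)\asymp n^{\lambda_{d+1}+\lambda_{d+2}+\cdots}\dim M(\nu),$$
with constants depending only on $b$ and $d$.
\end{lemma}

\begin{proof}
Put $k:=d+b$, $l_i:=\lambda_i+k-i$ and $l_i':=\nu_i+k-i$ for $1\leqslant i\leqslant k$. Then
$$\frac{\dim M(\lambda)}{\dim M(\nu)}=\frac{|\lambda|!}{n!}\ \prod_i\frac{l_i'!}{l_i!}\ \prod_{i<j}\frac{l_i-l_j}{l_i'-l_j'}.$$
Each fraction in the last product is a ratio of positive integers differing by at most $b$, so it is $\asymp1$. Further, $|\lambda|!/n!\asymp n^{|\lambda|-n}$. The ratio $l_i!/l_i'!$ is $\asymp n^{\lambda_i-\nu_i}$ for $i\leqslant d$, since $\nu$ is wide, and is $\asymp1$ for $i>d$.
\end{proof}

\section{On factors of the adjoint representation}\label{SecAdjoint}

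Let $V=L$ be a finite dimensional $H$-module Lie algebra and let $\rho=\ad$. The rule $(h\psi)(x):=h_{(1)}\psi((Sh_{(2)})x)$ makes $\End_F(L)$ an $H$-module algebra, and $L$ is an equivariant left module over it. We have $h1=\varepsilon(h)1$ and $h(\ad a)=\ad(ha)$. Hence $A$ is an $H$-module subalgebra. The equality $h(\ad b)=\ad(hb)$ and anticommutativity give
\begin{equation}\label{EqLieMove}
[a,hb]=h_{(1)}[(Sh_{(2)})a,b].
\end{equation}

Fix an admissible $\Sigma$ with $d(\Sigma)>0$. Put $I:=\bigcap_{i\in\Sigma}\ker\rho_i$ and $\bar L:=L/I_H=V_\Sigma$. Recall that a Lie algebra with a faithful finite dimensional completely reducible module is reductive \cite[Chapter~III]{Jacobson}. In particular $L/I$ is reductive. The algebra $\bar L$ need not be.

\begin{lemma}\label{LemFactors}
There is an $H$-invariant ideal $Q\subseteq A$ such that $Q\bar L=0$ and $A/Q$ is a direct sum of $H$-simple algebras. For every nontrivial irreducible $L$-module $X$,
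$$\dim\Hom_L(X,\bar L)=\dim\Hom_L(\bar L,X)\leqslant1.$$
In particular, $\bar L$ has only finitely many non-central minimal ideals.
\end{lemma}

\begin{proof}
As an $A$-module, $L/I$ is a direct sum of irreducible modules. Let $P_j$ be their annihilators and put $Q:=\bigcap_j(P_j)_H$. Then $QL$ is an $H$-submodule of $L$ contained in $I$, so $Q\bar L=0$. By Lemma~\ref{LemSimple}, $A/Q=\bigoplus_j B_j$ with $H$-simple $B_j$. Applying Lemma~\ref{LemSocle}(2) to each summand of $\bar L=\bigoplus_j B_j\bar L$, we get the required equality.

Suppose $\dim\Hom_L(\bar L,X)\geqslant2$. Then some quotient of the Lie algebra $\bar L$ is a direct sum of two ideals $X'$ and $X''$, each isomorphic to $X$ as a module. The ideal $X'$ annihilates $X''$, hence also the isomorphic module $X'$. Similarly, $X''$ annihilates both. So $X$ is trivial, a contradiction.

The non-central minimal ideals are the nontrivial irreducible submodules of $\bar L$. We have shown that there is at most one of each isomorphism type, and only finitely many types occur.
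\end{proof}

\begin{theorem}\label{ThBalanced}
In the Lie case, every admissible set $\Sigma$ with $d(\Sigma)>0$ is balanced.
\end{theorem}

\begin{proof}
It suffices to find a nondegenerate bilinear form $\beta\in T_2(\Sigma)$. Indeed, its Gram determinant $\det(\beta(x_i,x_j))_{i,j\leqslant d(\Sigma)}$ is then a nonzero multiple of $\det^2$. (In \cite[Section~3]{Gor} the Killing form is used in this way.)

Let $\mathcal B\subseteq T_2(\Sigma)$ be the subspace of forms satisfying $\beta([x,y],z)=\beta(x,[y,z])$. The left kernel of such a form is an ideal of $\bar L$. For $i\in\Sigma$ and $h\in H$ put
$$\beta_{i,h}(x,y):=\tr\bigl(\rho_i(h_{(1)}x)\rho_i(h_{(2)}y)\bigr).$$
By coassociativity and the invariance of the trace form, $\beta_{i,h}\in\mathcal B$.

Let $0\neq x\in\bar L$. Then $\rho_i(hx)\neq0$ for some $i\in\Sigma$ and $h\in H$. The algebra $\rho_i(L)$ is either semisimple or the direct sum of a semisimple algebra and the scalars. By Cartan's criterion, the trace form of $M_i$ is nondegenerate on it. So for some $y$
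$$0\neq\tr\bigl(\rho_i(hx)\rho_i(y)\bigr)=\beta_{i,h_{(1)}}\bigl(x,(Sh_{(2)})y\bigr).$$
Thus, for each nonzero ideal $X$ of $\bar L$, the condition $\beta(X,\bar L)\neq0$ defines a nonempty Zariski open subset of $\mathcal B$.

The center $Z$ of $\bar L$ is $H$-invariant by~\eqref{EqLieMove}. By Schur's lemma it acts by scalars on each $M_i$, $i\in\Sigma$. Hence the linear forms $x\mapsto\tr\rho_i(hx)$ have zero common kernel on $Z$. Choose among them $\chi_1,\dots,\chi_r$ whose restrictions form a basis of $Z^*$. They vanish on the $H$-submodule $[\bar L,\bar L]$, so $\sum_j\chi_j(x)\chi_j(y)$ belongs to $\mathcal B$. Thus nondegeneracy on $Z$ also defines a nonempty open subset of $\mathcal B$.

By Lemma~\ref{LemFactors}, we can choose $\beta\in\mathcal B$ that is nondegenerate on $Z$ and satisfies $\beta(X,\bar L)\neq0$ for every non-central minimal ideal $X$. Its left kernel contains no minimal ideal, so it is zero.
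\end{proof}

\section{Upper bound}\label{SecUpper}

In this section $(V,A,\rho)$ is arbitrary.

\begin{lemma}\label{LemSpan}
Let $\Sigma$ be admissible. Then $s(\Sigma)<p$. Moreover, there is $b\in\mathbb N$ such that, for all $n$, the space $W_n(\Sigma)$ lies in the span of the maps
\begin{equation}\label{EqSpan}
\tau(x_{\sigma(1)},\dots,x_{\sigma(n-j)})\,\psi(x_{\sigma(n-j+1)},\dots,x_{\sigma(n)}),
\end{equation}
where $j\leqslant b$, $\sigma\in S_n$, $\tau\in T_{n-j}(\Sigma)$ and $\psi\in\Hom_F(V^{\otimes j},A)$.
\end{lemma}

\begin{proof}
Identify $A_i$ with $\End_F(M_i)$ and let $\rho_J(x)$ be the component of $\rho(x)$ in $J$. Then
$$e_i\rho(x)e_l=\delta_{il}\,\rho_i(x)+e_i\rho_J(x)e_l.$$
Substitute this into~\eqref{EqWord} with $u_l=e_{i_l}$ and expand. Each nonzero term has fewer than $p$ factors from $J$. The other factors form at most $p$ blocks, and each block is a word in the $\rho_i(hx_l)$ for a single $i\in\Sigma$.

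Such a term factors through $V_\Sigma$ in all its variables except at most $p-1$. By Schur--Weyl duality and the branching rule, every partition in the $S_n$-module it generates has fewer than $p$ boxes below row $d(\Sigma)$. This proves $s(\Sigma)<p$.

Reducing each block by~\eqref{EqRP}, we get~\eqref{EqSpan} with $b=p(N+1)$.
\end{proof}

\begin{theorem}\label{ThUpper}
Let $d$ and $t$ be given by~\eqref{EqFormula}. Suppose that $d>0$ and that all admissible $\Sigma$ with $d(\Sigma)=d$ are balanced. Then $\dim W_n\leqslant Cn^td^n$ for all $n\geqslant1$.
\end{theorem}

\begin{proof}
Since $\sum e_i=1$, we have $W_n\subseteq\sum_\Sigma W_n(\Sigma)$. It suffices to bound each summand for large $n$. If $d(\Sigma)<d$, Lemma~\ref{LemSpan} gives $\dim W_n(\Sigma)\leqslant Cn^b(d-1)^n$.

Let $d(\Sigma)=d$. By Lemma~\ref{LemSpan}, $W_n(\Sigma)$ is a subquotient of a direct sum of boundedly many modules $\Ind_{S_{n-j}}^{S_n}T_{n-j}(\Sigma)$ with $j\leqslant b$. By the branching rule,
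$$\dim W_n(\Sigma)\leqslant C\sum_{j=0}^b\ \sum_{\nu\vdash n-j}m_\nu\sum_\lambda\dim M(\lambda).$$
Here $\lambda\vdash n$ runs over the partitions that contain $\nu$ and have at most $s(\Sigma)$ boxes below row $d$. Their number is bounded independently of $n$ and $\nu$.

If $\nu$ is wide, Lemma~\ref{LemTail} gives $\dim M(\lambda)\leqslant Cn^{s(\Sigma)}\dim M(\nu)$. For the other $\nu$ we use $\dim M(\lambda)\leqslant n^b\dim M(\nu)$, which holds because $M(\lambda)$ occurs in the module induced from $M(\nu)$. Parts~(1) and~(2) of Lemma~\ref{LemGrowth} now give
$$\dim W_n(\Sigma)\leqslant Cn^{s(\Sigma)-g(\Sigma)/2}d^n\leqslant Cn^td^n.$$
This completes the proof.
\end{proof}

\section{Lower bound}\label{SecLower}

We first prove the lower bound with a bounded number of constants allowed, and then remove the constants. Let $\widehat W_n^b(\Sigma)$ be the sum of the spaces $W_n[u_0,\dots,u_n]$ over all tuples satisfying two conditions: at most $b$ entries differ from $1$, and for every $i\in\Sigma$ some entry lies in $Ae_iA$.

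\begin{theorem}\label{ThLower}
Let $(V,A,\rho)$ be arbitrary and let $\Sigma$ be a balanced admissible set. There are $b,\ell\in\mathbb N$ and $m\in\mathbb Z_+$ such that
$$\dim\widehat W_{n+m}^b(\Sigma)\geqslant cn^{s(\Sigma)-g(\Sigma)/2}d(\Sigma)^n$$
for all large $n$ divisible by $\ell$.
\end{theorem}

\begin{proof}
Put $k:=\dim V$. By the definition of $s(\Sigma)$, there are $\mu\vdash m$ and $i_0,\dots,i_m$ with $\{i_0,\dots,i_m\}=\Sigma$ such that $M(\mu)$ occurs in $W_m[e_{i_0},\dots,e_{i_m}]$ and $\mu$ has exactly $s(\Sigma)$ boxes below row $d(\Sigma)$.

Regard $\mathcal P:=(H\otimes F^k)^{\otimes m}$ as the span of the formal words $x_{j_1}^{h_1}\cdots x_{j_m}^{h_m}$ with $j_l\leqslant k$. For $u_0,\dots,u_m\in A$, send such a word to
$$u_0\,\rho(h_1x_{j_1})\,u_1\cdots\rho(h_mx_{j_m})\,u_m.$$
This defines a $\GL_k$-homomorphism $f\mapsto f[u_0,\dots,u_m]$ of $\mathcal P$ onto $W_m[u_0,\dots,u_m]^{(k)}$, which is linear in each $u_j$. The module $\mathcal P$ is completely reducible. Hence it has a highest weight vector $f$ of weight $\mu$ with $f[e_{i_0},\dots,e_{i_m}]\neq0$.

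As in \cite[Section~6]{Gor}, we now insert as many radical factors as possible. Put $J^0:=A$. Choose $n_0,\dots,n_m\geqslant0$ with the largest sum such that
$$\omega:=f[v_0,\dots,v_m]\neq0\quad\text{for some } v_j\in e_{i_j}J^{n_j}e_{i_j}.$$
The map $\omega\colon V^k\to A$ is again a highest weight vector of weight $\mu$. Let $u_j\in e_{i_j}Ae_{i_j}$. By maximality, $f[v_0u_0,\dots,v_mu_m]=0$ whenever some $u_j$ lies in $J$. So this expression depends only on the operators $\varphi_{i_j}(u_j)$. If they are scalars $\alpha_j$, it equals $\alpha_0\cdots\alpha_m\omega$.

Every element of $\Sigma$ occurs among the $i_j$. Therefore $T_n(\Sigma)^{(k)}$ is spanned by products $\tau_0\cdots\tau_m$, where $\tau_j$ is a possibly empty product of traces on $M_{i_j}$. Let $u_j(x)$ be the map given by Lemma~\ref{LemAbsorb} for $\tau_j$. At each point $x\in V^k$ we have
$$f[v_0u_0(x),\dots,v_mu_m(x)](x)=\tau_0(x)\cdots\tau_m(x)\,\omega(x).$$
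Each term on the left has at most $b:=(m+1)(2\dim A+2)$ constants different from $1$, and for each $j$ it has a constant in $Ae_{i_j}$. Consequently
$$T_n(\Sigma)^{(k)}\,\omega\subseteq\widehat W_{n+m}^b(\Sigma)^{(k)}\quad\text{for all } n.$$

Multiplication by $\omega$ is injective on $F[V^k]$. It takes highest weight vectors of weight $\nu$ to highest weight vectors of weight $\nu+\mu$. So $M(\nu+\mu)$ occurs in $\widehat W_{n+m}^b(\Sigma)$ at least $m_\nu$ times. For wide $\nu$, Lemma~\ref{LemTail} gives $\dim M(\nu+\mu)\geqslant cn^{s(\Sigma)}\dim M(\nu)$. It remains to apply Lemma~\ref{LemGrowth}(3).
\end{proof}

Replacing the constants by new variables changes the degree by an amount that is bounded but not fixed. The following weak monotonicity of the codimensions lets us reach every degree.

\begin{lemma}\label{LemMono}
Let $L$ be a finite dimensional $H$-module Lie algebra. There are $r\in\mathbb N$ and $C>0$ such that $c_n^H(L)\leqslant Cc_{n'}^H(L)$ whenever $n\geqslant r$ and $n'\geqslant n+r$.
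\end{lemma}

\begin{proof}
Let $v\in L$ be a regular element. Let $L=L_0\oplus L_1$ be the Fitting decomposition for $\ad v$, with projections $\pi_0$ and $\pi_1$. Then $\ad v$ is invertible on $L_1$, and $L_0$ is a nilpotent subalgebra \cite[Chapter~III]{Jacobson}. Fix $m\geqslant2$ such that all commutators of $m$ elements of $L_0$ vanish.

Let $U_n^0\subseteq U_n$ consist of the maps that vanish whenever at least one argument lies in $L_1$. Put $b_n:=\dim U_n/U_n^0$.

\emph{Step 1: $b_n\leqslant b_{n+1}$.} Choose $\gamma_1,\dots,\gamma_n\in F$ such that $\sum\gamma_i\alpha_i\neq0$ for every nonzero $n$-tuple $(\alpha_i)$ of eigenvalues of $\ad v$. Let $D$ be the operator on $L^{\otimes n}$ given by
$$D(x_1\otimes\dots\otimes x_n)=\sum_i\gamma_i\,x_1\otimes\dots\otimes[v,x_i]\otimes\dots\otimes x_n.$$
It is invertible on the sum $Y$ of the spaces $L_{j_1}\otimes\dots\otimes L_{j_n}$ with some $j_i=1$. For $f\in U_n$ define $f'\in U_{n+1}$ by
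$$f'(x_1,\dots,x_{n+1}):=\sum_i\gamma_if(x_1,\dots,[x_{n+1},x_i],\dots,x_n).$$
Suppose $f'\in U_{n+1}^0$. Setting $x_{n+1}=v$ gives $f(DY)=0$. So $f(Y)=0$, that is, $f\in U_n^0$. Thus the map $U_n\to U_{n+1}/U_{n+1}^0$ induced by $f\mapsto f'$ has rank at least $b_n$.

\emph{Step 2: a bound for $\dim U_n^0$.} Let $a=(a_1,\dots,a_l)$ be a tuple in $L$ with at least one entry in $L_1$, and put $|a|:=l$. Denote by $U_n(a)$ the space of maps
$$L_0^{\otimes n}\to L,\qquad (x_1,\dots,x_n)\mapsto f(x_1,\dots,x_n,a_1,\dots,a_l),\quad f\in U_{n+l}.$$
Then $\dim U_n(a)\leqslant b_{n+|a|}$. Call a map \emph{special} if it lies in a finite sum of such spaces.

For each $h\in H$, the map $x\mapsto\pi_1(hx)$ on $L_0$ is special. Indeed, $\pi_1$ is a polynomial in $\ad v$ divisible by $(\ad v)^m$. Moving $h$ to the left by~\eqref{EqLieMove}, we write $\pi_1(hx)$ as a sum of terms
$$h'[a_1,[a_2,\dots,[a_l,x]\dots]],\qquad l\geqslant m,$$
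where $h'$ and the $a_j$ do not depend on $x$. Split each $a_j$ as $\pi_0a_j+\pi_1a_j$. For $x\in L_0$, the terms with all entries in $L_0$ vanish, and the remaining terms are special.

Now substitute $\pi_0=\id-\pi_1$ in the identity
$$[\pi_0(h_1x_1),\dots,\pi_0(h_mx_m)]=0.$$
This expresses $[h_1x_1,\dots,h_mx_m]$ through commutators whose $j$th entry is $h_jx_j$ or $\pi_1(h_jx_j)$, with the second choice made at least once. Hence the restriction to $L_0$ of every element of $U_m$ is special. Since $\dim U_m<\infty$, one finite set $\mathcal A$ of tuples serves for all these elements.

For $n\geqslant m$, every left-normed commutator of length $n$ begins with one of length $m$. So the restriction of $U_n$ to $L_0$ lies in $\sum_{a\in\mathcal A}U_n(a)$. The restriction is injective on $U_n^0$. Therefore
$$c_n^H(L)=b_n+\dim U_n^0\leqslant b_n+\sum_{a\in\mathcal A}b_{n+|a|}.$$
Take $r\geqslant m$ with $r\geqslant|a|$ for all $a\in\mathcal A$. By Step~1, the right side is at most $(1+|\mathcal A|)b_{n'}\leqslant(1+|\mathcal A|)c_{n'}^H(L)$.
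\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThLie}]
Since $L$ is not nilpotent, some $\rho_i$ is nonzero. The set $\{i\}$ is admissible, so $d>0$. The upper bound follows from Theorems~\ref{ThBalanced} and~\ref{ThUpper} and from~\eqref{EqLieW}.

For the lower bound, apply Theorem~\ref{ThLower} to a set $\Sigma$ on which both maxima in~\eqref{EqFormula} are attained. Fix a basis of $L$. The algebra $A$ is spanned by finitely many products, including the empty one, of operators $\ad a$ with $a$ in this basis. Expand the constants in these products. We find a number $b'$, independent of $n$, such that $\widehat W_{n+m}^b(\Sigma)$ lies in the sum of the spaces obtained from $W_{n+m+j}$, $0\leqslant j\leqslant b'$, by substituting basis elements for the last $j$ variables. By~\eqref{EqLieW} and Lemma~\ref{LemMono},
$$cn^td^n\leqslant\dim\widehat W_{n+m}^b(\Sigma)\leqslant\sum_{j=0}^{b'}(\dim L)^j\,c_{n+m+j+1}^H(L)\leqslant Cc_{n'}^H(L)$$
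for all large $n$ divisible by $\ell$ and all $n'\geqslant n+m+b'+1+r$.

Given a large $n'$, take the largest such $n$. Then $n'-n$ is bounded, so $c_{n'}^H(L)\geqslant c(n')^td^{n'}$. All codimensions of a non-nilpotent algebra are positive, so after decreasing $c$ this holds for every $n'\geqslant1$.
\end{proof}

\section{Applications}\label{SecAppl}

\subsection{Applications to graded, $G$- and differential codimensions}

\begin{proof}[Proof of Theorem~\ref{ThOther}]
(1) We use two facts proved in \cite[Subsection~7.1]{Gor}. First, for a grading by a finitely generated Abelian group $G$ one has $c_n^{\mathrm{gr}}(L)=c_n^{F\hat G}(L)$, where $\hat G=\Hom(G,F^\times)$. Second, for any $G$ there are finitely many finitely generated Abelian subgroups $G_i$ such that the subalgebras $L_{G_i}=\bigoplus_{\gamma\in G_i}L^{(\gamma)}$ satisfy
$$\max_ic_n^{\mathrm{gr}}(L_{G_i})\leqslant c_n^{\mathrm{gr}}(L)\leqslant\sum_ic_n^{\mathrm{gr}}(L_{G_i}).$$
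At least one $L_{G_i}$ is not nilpotent. Apply Theorem~\ref{ThLie} to the non-nilpotent ones and take the lexicographically largest pair $(d,t)$.

(2) Replacing each anti-automorphism by its negative gives an action by automorphisms with the same codimensions \cite[Subsection~7.2]{Gor}. Now take $H=FG$.

(3) Take $H=U(\mathfrak d)$. It remains to identify $d$. The algebraic group $\Aut(L)$ permutes the finitely many ideals $\ker\rho_i$, since they are the annihilators of the composition factors of $L$. So each of them is invariant under the identity component of $\Aut(L)$, and hence under its Lie algebra, which consists of all derivations. Thus $V_\Sigma$ is the same as for $H=F$. The admissible sets are also the same, so~\eqref{EqFormula} gives the same~$d$.
\end{proof}

\subsection{Applications to associative algebras}

Let $R$ be a finite dimensional associative $H$-module algebra. Take $V=R$ and $A=R\oplus F1$, with $h1=\varepsilon(h)1$. Number the representations so that $\ker\varphi_1=R$. The multiplicity bound of Lemma~\ref{LemFactors} has no analog here, and we use the Hilbert--Mumford criterion instead.

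\begin{theorem}\label{ThBalancedAss}
In the associative case, every admissible set $\Sigma$ with $d(\Sigma)>0$ is balanced.
\end{theorem}

\begin{proof}
Put $Q:=\bigcap_{i\in\Sigma\setminus\{1\}}(\ker\varphi_i)_H$ and $B:=A/Q$. By Lemma~\ref{LemSimple}, $B=\bigoplus_jB_j$ with unital $H$-simple $B_j$. For $i\neq1$, the ideal $(\ker\varphi_i)_H$ is a maximal $H$-invariant ideal different from $R$. Hence $Q+R=A$ and $V_\Sigma=R/(R\cap Q)\cong B$. We regard the $\rho_i$, $i\in\Sigma\setminus\{1\}$, as irreducible representations of $B$.

Suppose that $\Sigma$ is not balanced. Let $\theta=(\theta_1,\dots,\theta_r)$ be a finite list of multilinear traces~\eqref{EqTrace} that spans all multilinear traces of each degree $l\leqslant N$. View $\theta$ as a point of $\bigoplus_j(B^*)^{\otimes n_j}$, where $1\leqslant n_j\leqslant N$. Let $\Phi$ be a nonconstant $\SL(B)$-invariant polynomial on this space, homogeneous in each summand. The function $\gamma\mapsto\Phi(\theta\circ\gamma)$ on $\End_F(B)\cong B^{\dim B}$ is a polynomial in the traces. It equals $(\det\gamma)^a\,\Phi(\theta)$ for some $a>0$. So $\Phi(\theta)=0$.

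Thus all invariants without constant term vanish at $\theta$. By the Hilbert--Mumford criterion~\cite{GIT}, there is a one-parameter subgroup $\gamma_0(z)$ of $\SL(B)$ such that all coordinates of $\theta\circ\gamma_0(z)$ lie in $zF[z]$.

Let $\mathcal O:=F[[z]]$ and $K:=F((z))$, and extend all structures to $B_{\mathcal O}:=B\otimes\mathcal O$ and $B_K:=B\otimes K$. By a \emph{lattice} we mean a finitely generated $\mathcal O$-submodule that spans the ambient $K$-space. Put
$$\gamma:=z^{-1}\gamma_0(z^N),\qquad\Gamma:=\gamma(B_{\mathcal O}).$$
Then $\det\gamma=z^{-\dim B}$, and the $\theta_j$ take values in $\mathcal O$ on the lattice $\Gamma$. By~\eqref{EqRP}, so do all the traces~\eqref{EqTrace}.

Let $\Gamma'$ be the $\mathcal O$-span of the products $(h_1a_1)\cdots(h_la_l)$ with $l\geqslant1$ and $a_j\in\Gamma$. It is $H$-invariant and closed under multiplication. The linear forms
$$x\mapsto\tr\rho_i\bigl((hx)a\bigr),\qquad i\in\Sigma\setminus\{1\},\ h\in H,\ a\in\Gamma,$$
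take values in $\mathcal O$ on $\Gamma'$ and have zero common kernel on $B_K$. Hence $\Gamma'$ is a lattice, and so is $\Xi:=\Gamma'B_{\mathcal O}$.

We have $\Xi=\bigoplus_j\Xi B_j$, and $\Xi B_j$ is an $H$-invariant lattice in $B_j\otimes K$. Its reduction modulo $z$ is an equivariant right $B_j$-module of dimension $\dim B_j$. By Lemma~\ref{LemSocle}(1), $\Xi/z\Xi\cong B$ as right $B$-modules. Nakayama's lemma gives $\Xi=uB_{\mathcal O}$ for some $u$, which is invertible in $B_K$ because $uB_K=B_K$.

Since $\Gamma u\subseteq\Xi$, the operator $x\mapsto u^{-1}\gamma(x)u$ preserves $B_{\mathcal O}$. So its determinant lies in $\mathcal O$. On the other hand, $B^*\cong B$ as right modules by Lemma~\ref{LemSocle}(1), so left and right multiplication by $u$ have the same determinant. The determinant of our operator is therefore $z^{-\dim B}\notin\mathcal O$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThAss}]
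Since $R$ is not nilpotent, $d>0$. The upper bound follows from Theorems~\ref{ThUpper} and~\ref{ThBalancedAss}.

Apply Theorem~\ref{ThLower} to a set $\Sigma$ on which both maxima in~\eqref{EqFormula} are attained, and take $i\in\Sigma\setminus\{1\}$. Then $e_i\in R$, so $Ae_iA\subseteq R^l$ for all $l\geqslant1$. In each generator of $\widehat W_{n+m}^b(\Sigma)$, one constant can therefore be expanded in products of any prescribed positive number of basis elements of $R$. There are at most $b-1$ other constants different from $1$, and each is a combination of $1$ and basis elements. Hence, for every $j\geqslant b$,
$$cn^td^n\leqslant\dim\widehat W_{n+m}^b(\Sigma)\leqslant(\dim R)^j\,c_{n+m+j}^H(R)$$
for all large $n$ divisible by $\ell$. The values $b\leqslant j<b+\ell$ cover all large degrees, and the remaining codimensions are positive.
\end{proof}

\section{Examples and a criterion for simplicity}\label{SecExamples}

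Recall that $F$ is algebraically closed. Let $\Aut_H(L)$ be the algebraic group of those automorphisms of $L$ that commute with the $H$-action. For $H$-nice algebras, the criterion below was obtained in \cite[Section~8]{Gor}.

\begin{theorem}\label{ThSimple}
Let $L\neq0$ be a finite dimensional $H$-module Lie algebra. Then $\PIexp^H(L)=\dim L$ if and only if $L$ is $H$-simple. In this case
$$c_n^H(L)\asymp n^{-\frac12\dim\Aut_H(L)}(\dim L)^n.$$
\end{theorem}

\begin{proof}
Suppose $d=\dim L$, so that $V_\Sigma=L$ for some admissible $\Sigma$. In Lemma~\ref{LemFactors} we then have $Q=0$. So $A=\bigoplus_jB_j$ with $H$-simple $B_j$, and $L=\bigoplus_jB_jL$ is a direct sum of $H$-invariant ideals. By admissibility, all $e_i$ with $i\in\Sigma$ lie in one summand, say $B_1$. Then the $M_i$, $i\in\Sigma$, are composition factors of $B_1L$. For $j>1$ the ideal $B_jL$ annihilates them, so it lies in the kernel of $L\to V_\Sigma$ and is zero. Thus $A=B_1$ is $H$-simple.

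Let $X$ be a nontrivial composition factor of $L$ and let $L'$ be a nonzero $H$-invariant ideal. By Lemmas~\ref{LemSocle}(2) and~\ref{LemFactors},
$$0<\dim\Hom_A(L',X)=\frac{\dim L'}{\dim L}\dim\Hom_A(L,X)\leqslant\frac{\dim L'}{\dim L}.$$
Hence $L'=L$, and $L$ is $H$-simple.

Conversely, let $L$ be $H$-simple. Then $L=[L,L]$ is not nilpotent, and $V_\Sigma=L$ for every admissible $\Sigma$ with $d(\Sigma)>0$. For such $\Sigma$ we have $s(\Sigma)=0$ by Subsection~\ref{SubSW}. It remains to show that $G_\Sigma$ is a subgroup of finite index in $\Aut_H(L)$.

Let $\gamma\in G_\Sigma$ and $i\in\Sigma$. The maps $h\otimes x\mapsto\rho_i(hx)$ and $h\otimes x\mapsto\rho_i(h\gamma x)$ define irreducible representations of the tensor algebra of $H\otimes L$ with equal characters. So $\rho_i(h\gamma x)=u_i\rho_i(hx)u_i^{-1}$ for some $u_i\in\GL(M_i)$. It follows that the elements
$$\gamma(h'x)-h'\gamma(x)\quad\text{and}\quad\gamma[x,y]-[\gamma x,\gamma y]$$
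are annihilated by all the maps $a\mapsto\rho_i(ha)$ with $i\in\Sigma$. So they vanish, and $\gamma\in\Aut_H(L)$. In the other direction, $\Aut_H(L)$ permutes the isomorphism classes of the $M_i$ by twisting. The kernel of this action has finite index and fixes all the traces~\eqref{EqTrace}.
\end{proof}

\begin{example}
For a finite dimensional simple Lie algebra $B$, the ordinary codimensions satisfy
$$c_n(B)\asymp n^{-\frac12\dim B}(\dim B)^n.$$
\end{example}

\begin{example}
Let $H$ be the Taft algebra of dimension $m^2$, $m\geqslant2$, and let $B$ be a finite dimensional simple Lie algebra. Consider the $H$-simple algebra $L=L(B,0)=\bigoplus_{i=0}^{m-1}L^{(i)}$ constructed in~\cite{GorTaft}. Its radical $\bigoplus_{i\geqslant1}L^{(i)}$ is not $H$-invariant. The $L^{(i)}$ are the eigenspaces of the group-like generator of $H$, and the $i$th power of the skew-primitive generator maps $L^{(i)}$ bijectively onto $L^{(0)}=B$. Hence restriction embeds $\Aut_H(L)$ in $\Aut(B)$. The elements of $B$ are $H$-invariant, so all inner automorphisms of $B$ lie in the image. Therefore
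$$c_n^H(L)\asymp n^{-\frac12\dim B}(m\dim B)^n.$$
\end{example}

\begin{thebibliography}{99}

\bibitem{AJK} E.~Aljadeff, G.~Janssens, Y.~Karasik, The polynomial part of the codimension growth of affine PI algebras, \emph{Adv. Math.} \textbf{309} (2017), 487--511.

\bibitem{BerReg} A.~Berele, A.~Regev, Asymptotic behaviour of codimensions of p.\,i. algebras satisfying Capelli identities, \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 5155--5172.

\bibitem{GZbook} A.~Giambruno, M.\,V.~Zaicev, \emph{Polynomial identities and asymptotic methods}, Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

\bibitem{GZmono} A.~Giambruno, M.\,V.~Zaicev, Growth of polynomial identities: is the sequence of codimensions eventually non-decreasing?, \emph{Bull. Lond. Math. Soc.} \textbf{46} (2014), 771--778.

\bibitem{Gor} A.\,S.~Gordienko, Amitsur's conjecture for polynomial $H$-identities of $H$-module Lie algebras, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 313--354; arXiv:1207.1699.

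\bibitem{GorFormula} A.\,S.~Gordienko, On a formula for the PI-exponent of Lie algebras, arXiv:1211.1272.

\bibitem{GorRad} A.\,S.~Gordienko, Asymptotics of $H$-identities for associative algebras with an $H$-invariant radical, arXiv:1212.1321.

\bibitem{GorOre} A.\,S.~Gordienko, Actions of Ore extensions and growth of polynomial $H$-identities, arXiv:1505.02893.

\bibitem{GorTaft} A.\,S.~Gordienko, Lie algebras simple with respect to a Taft algebra action, arXiv:1705.05809.

\bibitem{GorKoch} A.\,S.~Gordienko, M.\,V.~Kochetov, Derivations, gradings, actions of algebraic groups, and codimension growth of polynomial identities, arXiv:1210.2528.

\bibitem{Jacobson} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem{Janssens} G.~Janssens, Codimension growth of Lie algebras with a generalized action, arXiv:1911.12335.

\bibitem{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

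\bibitem{Procesi} C.~Procesi, The invariant theory of $n\times n$ matrices, \emph{Adv. Math.} \textbf{19} (1976), 306--381.

\bibitem{Razmyslov} Yu.\,P.~Razmyslov, \emph{Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{Rizzo} C.~Rizzo, Differential codimensions and exponential growth, arXiv:2212.05850.

\bibitem{Shp} Y.~Shpigelman, The asymptotic behavior of the codimension sequence of affine $G$-graded algebras, arXiv:1504.00373.

\bibitem{Skr} S.~Skryabin, Projectivity and freeness over comodule algebras, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2597--2623; arXiv:math/0610657.

\bibitem{SkrVO} S.~Skryabin, F.~Van Oystaeyen, The Goldie theorem for $H$-module algebras, \emph{J. Algebra} \textbf{305} (2006), 292--320.

\bibitem{Zaicev} M.\,V.~Zaicev, Integrality of exponents of growth of identities of finite-dimensional Lie algebras, \emph{Izv. Math.} \textbf{66} (2002), 463--487.

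\end{thebibliography}

\end{document}
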